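\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skp}[1]{\langle #1\rangle}

\title{Paraproducts without $L^p$--$L^2$ estimates\\
and the optimal order of off-diagonal decay}
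\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a sectorial operator $L$ of order $2m$ with a bounded $H^\infty$-calculus on $L^2(X)$, where $X$ is a doubling space of dimension $n$. Frey proved that the paraproducts associated to $L$ are bounded on $L^2(X)$ if the semigroup satisfies both Davies--Gaffney estimates and an $L^p$--$L^2$ estimate for some $p<2$. We remove the second assumption and obtain Hardy space bounds for all H\"older triples of exponents in $(0,\infty]$. We also determine how far the first assumption can be weakened. The $L^2$ bound holds under $L^2$ off-diagonal estimates of any order $\gamma>\min\{1,\frac n{4m}\}$. For every $n$ and $m$, it can fail on $\R^n$ when $\gamma=\min\{1,\frac n{4m}\}$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The $L^2$ boundedness of paraproducts with a $BMO$ symbol is a central step in the $T(1)$-Theorem of David and Journ\'e \cite{DJ}. It rests on Carleson's inequality and on an $L^2$ bound for a non-tangential maximal function. When convolutions are replaced by functions of a sectorial operator $L$, the maximal estimate is immediate as long as the heat kernel has pointwise bounds. Paraproducts in that situation are studied by Bernicot \cite{B} and by Bernicot, Coulhon and Frey \cite{BCF}.

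For semigroups without kernel bounds, Frey \cite{F} introduced the paraproduct
\begin{equation}\label{para}
 \Pi_bf=\Pi(f,b)=\int_0^\infty\tilde\psi(t^{2m}L)
 \big[\psi(t^{2m}L)b\cdot A_t(e^{-t^{2m}L}f)\big]\,\frac{dt}t .
\end{equation}
Here $A_t$ averages over balls of radius $t$, and $\psi,\tilde\psi$ are holomorphic functions that decay at $0$ and $\infty$. Suppose that $L$ has a bounded $H^\infty$-calculus on $L^2(X)$ (assumption (H1) below) and satisfies Davies--Gaffney estimates (assumption (H2)). For $b\in BMO_L(X)$, the main result of \cite{F} then states that $\Pi_b$ maps $L^p(X)$ to the Hardy space $H^p_L(X)$ if $2<p\le\infty$, where $H^\infty_L=BMO_L$. Boundedness on $L^2(X)$ is obtained there under a further assumption, an $L^{\tilde p}$--$L^2$ off-diagonal estimate with $\tilde p<2$, which is part of condition (H3) of \cite{F}. This condition is also imposed in the $T(1)$-Theorem of Frey and Kunstmann \cite{FK}.

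Our first result dispenses with (H3) and covers all exponents. We write
\[
 \cX^p:=H^p_L(X)\quad(0<p\le2),\qquad \cX^p:=L^p(X)\quad(2\le p\le\infty).
\]

\begin{Theorem}\label{T1}
Assume (H1) and (H2), and let $\psi,\tilde\psi$ have the decay required in Theorem \ref{full}. For every $b\in BMO_L(X)$, the operator $\Pi_b$ is bounded on $L^2(X)$ and on $H^p_L(X)$, $0<p<2$. More generally,
\[
 \Pi:\cX^p\times H^q_L(X)\to H^r_L(X)
\]
is bounded whenever $0<p,q\le\infty$ and $\frac1r=\frac1p+\frac1q$.
\end{Theorem}

The essential case is $p=2$. The proof in \cite{F} goes through a maximal function built from $L^2$ averages of $e^{-t^{2m}L}f$, and that maximal function is unbounded on $L^2(\R^n)$ already for $L=I$. Moreover, $\Pi_b$ may be unbounded on every $L^p(X)$ with $p<2$, see Remark \ref{example}. The closest earlier result that we know is due to Ros\'en \cite{Ro}. He proves non-tangential maximal estimates without $L^p$ bounds for a class of first order systems on $\R^n$, using their differential structure. No such structure is available here. Our observation is that the maximal function of the complementary, high frequency part of $f$ has endpoint estimates on both tent spaces $T^1$ and $T^\infty$, so that $p=2$ becomes an interior exponent. As in Cotlar's inequality for truncated singular integrals, the two parts are compared through the Hardy--Littlewood maximal function.

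Once (H3) is gone, it is natural to ask how much of (H2) is needed. The semigroup is said to satisfy \emph{off-diagonal estimates of order $\gamma>0$} if
\begin{equation}\label{OD}
 \norm{\one_{E_1}e^{-tL}\one_{E_2}}_{L^2\to L^2}
 \le C\Big(1+\frac{\dist(E_1,E_2)^{2m}}t\Big)^{-\gamma}
\end{equation}
for all $t>0$ and all open $E_1,E_2\subseteq X$. In this generality we measure the symbol by the Carleson norm $\norm{\cQ_\psi b}_{T^\infty}$ of $\cQ_\psi b(x,t)=\psi(t^{2m}L)b(x)$. Under (H2), and for $\psi$ with enough decay at $0$, this norm is controlled by $\norm b_{BMO_L}$. Our second result identifies exactly the admissible orders.

\begin{Theorem}\label{T2}
Let $\gamma_*:=\min\{1,\frac n{4m}\}$ and $\psi,\tilde\psi\in\Psi$.

(i) If $L$ satisfies (H1) and \eqref{OD} for some $\gamma>\gamma_*$, then
\[
 \norm{\Pi_bf}_{L^2}\le C\norm{\cQ_\psi b}_{T^\infty}\norm f_{L^2}.
\]
Here $\cQ_\psi b$ may be replaced, on both sides, by an arbitrary element of $T^\infty$.

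(ii) Let $X=\R^n$, $n\ge1$, $m\ge1$, and suppose that $\int_0^\infty\psi(t)\tilde\psi(t)\frac{dt}t\neq0$. There are an operator $L$ satisfying (H1) and \eqref{OD} with $\gamma=\gamma_*$, and a function $b\in L^2(\R^n)$ with $\norm b_{BMO_L}+\norm{\cQ_\psi b}_{T^\infty}<\infty$, such that $\Pi_b$ is not bounded on $L^2(\R^n)$.
\end{Theorem}

The number $\frac n{4m}$ comes from the maximal estimate. The number $1$ comes from the semigroup law: we show that estimates of some order $\gamma>1$ imply estimates of every order. This resembles the dichotomy between local and non-local heat kernels of Grigor'yan and Kumagai \cite{GK}, but it requires neither kernels nor positivity. The example in (ii) exploits the logarithmic growth of triangular truncations of the Hilbert matrix, a classical device in the theory of orthogonal series, cf.\ \cite{KP}. The operator in (ii) is similar to a self-adjoint one. We make no claim of optimality within the class of self-adjoint operators.

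Section 2 fixes the setting and provides two lemmas on tent spaces. Section 3 contains the self-improvement of off-diagonal estimates and the facts on Hardy spaces that we need. Theorems \ref{T1} and \ref{T2}(i) are proved in Section 4, and Theorem \ref{T2}(ii) in Section 5.

The symbol $\lesssim$ stands for an inequality up to a constant factor. Operator norms are taken on $L^2$. Results of \cite{F} are numbered as in the arXiv version.

\section{Preliminaries}

Let $(X,d)$ be a metric space with a Borel measure $\mu$ such that $\mu(X)=\infty$. We suppose that $V(x,r):=\mu(B(x,r))$ is positive and finite, and that
\[
 V(x,\lambda r)\lesssim\lambda^nV(x,r),\qquad x\in X,\ r>0,\ \lambda\ge1 .
\]
For a ball $B$ of radius $r_B$, put $V(B)=\mu(B)$ and $S_j(B)=2^jB\setminus2^{j-1}B$. We set $A_tf(x)=V(x,t)^{-1}\int_{B(x,t)}f\,d\mu$. The uncentered Hardy--Littlewood maximal operator is $\cM$, and $\cM_pf=(\cM|f|^p)^{1/p}$.

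\subsection{Tent spaces and Carleson measures}

For a measurable function $F$ on $X\times(0,\infty)$, write $F_t=F(\cdot,t)$ and
\begin{gather*}
 \sA F(x)=\Big(\int_0^\infty A_t(|F_t|^2)(x)\,\frac{dt}t\Big)^{1/2},\qquad
 F^*(x)=\sup_{d(x,y)<t}|F(y,t)|,\\
 \sC F(x)=\sup_{B\ni x}\Big(\frac1{V(B)}\int_0^{r_B}\!\!\int_B|F|^2\,\frac{d\mu\,dt}t\Big)^{1/2}.
\end{gather*}
The tent spaces of \cite{CMS} are given by $\norm F_{T^p}=\norm{\sA F}_{L^p}$ for $0<p<\infty$ and $\norm F_{T^\infty}=\norm{\sC F}_{L^\infty}$. By doubling, $T^2=L^2(\frac{d\mu\,dt}t)$ with equivalent norms, and our use of boxes $B\times(0,r_B)$ in place of tents only affects constants.

We rely on two known facts. The first is Carleson's inequality (\cite{CMS}, \cite[Theorem 2.6]{F}),
\begin{equation}\label{carleson}
 \iint|F|\,|G|^2\,\frac{d\mu\,dt}t\lesssim\norm{F^*}_{L^1}\norm G_{T^\infty}^2 .
\end{equation}
The second is the atomic decomposition (\cite{Ru}, \cite[Section 3]{JY}). For $0<p\le1$, a $T^p$ atom is a function $a$ supported in a box $B\times(0,r_B)$ with $\norm a_{T^2}\le V(B)^{1/2-1/p}$. Every $F\in T^p\cap T^2$ is a sum $\sum\lambda_ia_i$ of multiples of atoms, convergent in $T^2$, with $\sum|\lambda_i|^p\lesssim\norm F_{T^p}^p$.

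In the Euclidean case, the next two lemmas go back to \cite{CMS} and \cite{CV}. We give the short proofs.

\begin{Lemma}\label{interpol}
Let $p_1\in\{2,\infty\}$. Let $S$ be a non-negative sublinear operator on $T^2$ with $\norm{SF}_{L^{1,\infty}}\lesssim\norm F_{T^1}$ and $\norm{SF}_{L^{p_1,\infty}}\lesssim\norm F_{T^{p_1}}$, where $L^{\infty,\infty}=L^\infty$. Then $\norm{SF}_{L^p}\lesssim\norm F_{T^p}$ for $1<p<p_1$ and $F\in T^2$.
\end{Lemma}

\begin{proof}
For $\lambda>0$, let $O=\{\sA F>\lambda\}$ and $Z=\{(y,t):\mu(B(y,t)\cap O)\le\frac12V(y,t)\}$. The function $\sA(\one_{Z^c}F)$ vanishes outside the set $\{\cM\one_O>\frac12\}$, whose measure is $\lesssim\mu(O)$. Hence
\[
 \norm{\one_{Z^c}F}_{T^1}\lesssim\int_O\sA F\,d\mu+\lambda\mu(O)\lesssim\int_O\sA F\,d\mu .
\]
Fubini's theorem and doubling give, for measurable $Y\subseteq X$,
\[
 \iint_{\{(y,t)\in Z:\,B(y,t)\subseteq Y\}}|F|^2\,\frac{d\mu\,dt}t
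 \lesssim\int_{Y\setminus O}(\sA F)^2\,d\mu .
\]
The choice $Y=X$ bounds $\norm{\one_ZF}_{T^2}$, and the choice $Y=2B$ shows that $\norm{\one_ZF}_{T^\infty}\lesssim\lambda$. For a suitable $C$ we conclude that
\[
 \mu\{SF>C\lambda\}\lesssim\frac1\lambda\int_O\sA F\,d\mu
 +\frac1{\lambda^2}\int_{X\setminus O}(\sA F)^2\,d\mu ,
\]
where the last term is absent if $p_1=\infty$. Now integrate against $\lambda^{p-1}d\lambda$.
\end{proof}

\begin{Lemma}\label{product}
If $0<p,q\le\infty$ and $\frac1r=\frac1p+\frac1q$, then $\norm{FG}_{T^r}\lesssim\norm{F^*}_{L^p}\norm G_{T^q}$.
\end{Lemma}

\begin{proof}
For $q<\infty$, use $\sA(FG)\le F^*\sA G$. The case $p=q=\infty$ is clear. So let $q=\infty$, $p<\infty$ and $\norm G_{T^\infty}=1$. For $h\ge0$, Fubini's theorem and \eqref{carleson} give
\[
 \int\sA(FG)^2h\,d\mu\lesssim\iint|F|^2(A_th)|G|^2\,\frac{d\mu\,dt}t\lesssim\int(F^*)^2\cM h\,d\mu .
\]
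This settles $p\ge2$ by duality. For $p<2$, let $O_k=\{F^*>2^k\}$ and $g_k=\sA(\one_{\{|F|>2^k\}}G)$. Then $g_k$ vanishes off $O_k$, and $\norm{g_k}_{L^2}^2\lesssim\mu(O_k)$ by \eqref{carleson}. Thus $\norm{g_k}_{L^p}^p\lesssim\mu(O_k)$. Since $\sA(FG)^p\le\sum_k2^{(k+1)p}g_k^p$, the claim follows.
\end{proof}

\subsection{Functional calculus and assumptions on the operator}

We fix $m\ge1$ and consider the following conditions.
\begin{itemize}
\item[(H1)] $L$ is injective and sectorial of angle $\omega<\pi/2$ in $L^2(X)$, and has a bounded $H^\infty$-calculus on $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$ for $\sigma>\omega$.
\item[(H2)] There are $C,c>0$ such that, for all $t>0$ and all open $E_1,E_2\subseteq X$,
\[
 \norm{\one_{E_1}e^{-tL}\one_{E_2}}\le
 C\exp\Big(-c\big(\dist(E_1,E_2)^{2m}/t\big)^{\frac1{2m-1}}\Big).
\]
\end{itemize}
Clearly (H2) implies \eqref{OD} for every $\gamma$. Both estimates extend to Borel sets, by passing to small neighbourhoods. With the abbreviation
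\[
 P_t:=e^{-t^{2m}L},
\]
condition \eqref{OD} reads $\norm{\one_{E_1}P_t\one_{E_2}}\lesssim\min\{1,t/\dist(E_1,E_2)\}^{2m\gamma}$.

Fix $\sigma\in(\omega,\pi/2)$. For $\alpha,\beta>0$, the class $\Psi_{\alpha,\beta}$ consists of the holomorphic functions on $\Sigma_\sigma$ with $|\psi(z)|\lesssim\min\{|z|^\alpha,|z|^{-\beta}\}$, and $\Psi$ is the union of these classes. For $\psi\in\Psi$, put
\[
 (\cQ_\psi f)_t=\psi(t^{2m}L)f,\qquad
 \pi_\psi F=\int_0^\infty\psi(t^{2m}L)F_t\,\frac{dt}t .
\]
Under (H1), the quadratic estimates for $L$ and $L^*$ (see \cite{Mc}) say that
\begin{equation}\label{quadratic}
 \cQ_\psi:L^2(X)\to T^2\quad\text{and}\quad\pi_\psi:T^2\to L^2(X)\quad\text{are bounded.}
\end{equation}
Formula \eqref{para} is understood as $\Pi(f,b)=\pi_{\tilde\psi}(\cQ_\psi b\cdot A_tP_tf)$.

\section{Off-diagonal estimates and Hardy spaces revisited}

\subsection{Self-improvement of off-diagonal estimates}

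Only the semigroup law enters the following result.

\begin{Prop}\label{self}
If \eqref{OD} holds for some $\gamma>1$, then it holds for every $\gamma>0$.
\end{Prop}

\begin{proof}
It suffices to show that order $\gamma>1$ implies order $2\gamma$. Put $\theta=2m\gamma$, $C_0=\sup_{t\ge0}\norm{P_t}$ and
\[
 \Omega(r)=\sup\{\norm{\one_{E_1}P_t\one_{E_2}}:\ t>0,\ \dist(E_1,E_2)\ge rt\}.
\]
Then $\Omega(r)\le C_0$ and $\Omega(r)\lesssim r^{-\theta}$. As $\gamma>1$, we can fix an integer $N$ so large that $\Lambda:=\frac12N^{1/2m}\ge1$ and $C_0^2N\Lambda^{-\theta}\le\frac12$.

Let $D=\dist(E_1,E_2)\ge rt$ and $h=D/(8N)$. Partition $X$ into the layers
\[
 X_i=\{ih\le\dist(\cdot,E_2)<(i+1)h\}\quad(0\le i<8N),\qquad
 X_{8N}=\{\dist(\cdot,E_2)\ge D\}.
\]
Thus $E_2\subseteq X_0$, $E_1\subseteq X_{8N}$ and $\dist(X_i,X_j)\ge(|i-j|-1)h$. Write $P_t=U^N$, where $U=P_{t'}$ and $t'=N^{-1/2m}t$. Split
\[
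 U=U_0+U_1,\qquad U_1=\sum_{|i-j|\ge2}\one_{X_i}U\one_{X_j}.
\]
Then $\norm{U_1}\le C_N\Omega(\frac r{8N})\le C_N$. Expanding $(U-U_1)^j$ gives $\norm{U_0^j}\le C_0+C_N\norm{U_1}$ for $0\le j\le N$. Expanding $(U_0+U_1)^N$ gives
\[
 \Big\|P_t-U_0^N-\sum_{j=0}^{N-1}U_0^jU_1U_0^{N-1-j}\Big\|\le C_N\norm{U_1}^2 .
\]
The operator $U_0$ moves supports by at most one layer. Therefore $\one_{E_1}U_0^N\one_{E_2}=0$. For the same reason, the factor $U_1$ in $\one_{E_1}U_0^jU_1U_0^{N-1-j}\one_{E_2}$ may be replaced by
\[
 \one_{E_1'}U_1\one_{E_2'}=\one_{E_1'}U\one_{E_2'},\qquad
 E_1'=\bigcup_{i\ge7N}X_i,\quad E_2'=\bigcup_{i\le N}X_i .
\]
Since $\dist(E_1',E_2')\ge D/2\ge\Lambda rt'$, this operator has norm at most $\min\{\norm{U_1},\Omega(\Lambda r)\}$. Altogether,
\[
 \Omega(r)\le C_0^2N\,\Omega(\Lambda r)+C_N\,\Omega\big(\tfrac r{8N}\big)^2,\qquad r>0 .
\]
Hence the finite quantity $\Omega^\sharp(r)=\sup_{\rho\ge r}\rho^\theta\Omega(\rho)$ satisfies $\Omega^\sharp(r)\le\frac12\Omega^\sharp(r)+Cr^{-\theta}$. It follows that $\Omega(r)\le2Cr^{-2\theta}$.
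\end{proof}

\subsection{The spaces $H^p_L(X)$ and $BMO_L(X)$}

Assume (H1) and (H2), and let $\psi_0(z)=ze^{-z}$. For $0<p\le2$, the space $H^p_L(X)$ is the completion of $\{f\in L^2:\cQ_{\psi_0}f\in T^p\}$ with respect to $\norm{\cQ_{\psi_0}f}_{T^p}$. In particular $H^2_L=L^2$. For $2<p\le\infty$, let $H^p_L=(H^{p'}_{L^*})'$. By \cite[Theorem 3.9]{F}, $H^\infty_L$ is the space $BMO_L$, whose norm is
\begin{equation}\label{bmo}
 \norm b_{BMO_L}=\sup_BV(B)^{-1/2}\norm{(I-P_{r_B})^Mb}_{L^2(B)}
\end{equation}
for a fixed integer $M>\frac n{4m}$. For $b\in L^2(X)$, the expression \eqref{bmo} makes sense without (H2). This is its meaning in Theorem \ref{T2}(ii).

\begin{Def}
Let $0<p\le\infty$. The class $\Psi^p$ is the union of those $\Psi_{\alpha,\beta}$ for which
\[
 \beta>\frac n{2m}\Big(\max\Big\{1,\frac1p\Big\}-\frac12\Big)\ \text{ if }p<2,
 \qquad \alpha>\frac n{4m}\ \text{ if }p>2 .
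\]
In particular $\Psi^2=\Psi$. We write $\tilde\psi\in\tilde\Psi^p$ if $z\mapsto\tilde\psi(1/z)$ belongs to $\Psi^p$.
\end{Def}

The next statement is well known for divergence form operators, see \cite[Section 4]{HMM}. As \cite{F} is restricted to $p\ge1$, we recall the argument.

\begin{Prop}\label{hardy}
Assume (H1) and (H2). Let $0<p\le\infty$, $\psi\in\Psi^p$ and $\tilde\psi\in\tilde\Psi^p$. Then $\cQ_\psi:H^p_L\to T^p$ and $\pi_{\tilde\psi}:T^p\to H^p_L$ are bounded.
\end{Prop}

\begin{proof}
The case $p=2$ is \eqref{quadratic}. For $p<2$ it suffices to prove, for all $\psi,\tilde\psi$ as in the statement, that
\begin{equation}\label{Qpi}
 \norm{\cQ_\psi\pi_{\tilde\psi}F}_{T^p}\lesssim\norm F_{T^p},\qquad F\in T^2 .
\end{equation}
Indeed, the choice $\psi=\psi_0$ gives the second assertion. The first follows from $f=\pi_\zeta\cQ_{\psi_0}f$, where $\zeta(z)=cz^ke^{-z}$ with $k$ large and $c$ suitable. By Lemma \ref{interpol} for $S=\sA\cQ_\psi\pi_{\tilde\psi}$, we may assume in \eqref{Qpi} that $p\le1$, and then that $F=a$ is an atom with ball $B$.

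Choose $\eps>0$ and $\beta>\frac n{2m}(\frac1p-\frac12)$ with $\psi\in\Psi_{\eps,\beta+\eps}$ and $\tilde\psi\in\Psi_{\beta+\eps,2\eps}$. By \cite[Proposition 2.8]{F}, if $\zeta\in\Psi_{\beta,\eps}$ and $\varphi\in H^\infty(\Sigma_\sigma)$, the family $\{\zeta(sL)\varphi(L)\}_{s>0}$ satisfies off-diagonal estimates of order $\beta$ with constant $\lesssim\norm\varphi_\infty$. Write
\[
 \psi(tz)\tilde\psi(sz)=(s/t)^u\,[(tz)^u\psi(tz)]\,[(sz)^{-u}\tilde\psi(sz)] .
\]
Using the quoted result for $u=\pm\eps$, and (H1) for $u=\beta+\eps$, we obtain
\[
 \norm{\one_E\psi(t^{2m}L)\tilde\psi(s^{2m}L)\one_B}
 \lesssim\min\Big\{\frac st,\frac ts\Big\}^{2m\eps}
 \Big(\frac s{\max\{s,t,\dist(E,B)\}}\Big)^{2m\beta}.
\]
Let $C_j=2^jB\times(0,2^jr_B)$. By Schur's test, the restriction of $\cQ_\psi\pi_{\tilde\psi}a$ to $C_j\setminus C_{j-1}$, $j\ge2$, has $T^2$ norm $\lesssim2^{-2m\beta j}\norm a_{T^2}$. Its conical square function is supported in $2^{j+1}B$. By H\"older's inequality, its $T^p$ quasi-norm is therefore $\lesssim2^{-j(2m\beta-n(1/p-1/2))}$. The restriction to $C_1$ is controlled by \eqref{quadratic}. Summing $p$-th powers gives \eqref{Qpi}.

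For $p>2$, the assertion on $\cQ_\psi$ is \cite[Theorem 3.2 and Proposition 3.18]{F}. The operator $\pi_{\tilde\psi}$ is defined and bounded as the adjoint of $g\mapsto\tilde\psi(t^{2m}L)^*g$, which maps $H^{p'}_{L^*}$ to $T^{p'}$ by the first part.
\end{proof}

\section{Boundedness of paraproducts}

Here is the precise form of Theorem \ref{T1}. For $q=\infty$ and $p\ge2$, the conditions on $\psi$ and $\tilde\psi$ are those of \cite[Theorem 4.2]{F}.

\begin{Theorem}\label{full}
Assume (H1) and (H2). Let $0<p,q\le\infty$, $\frac1r=\frac1p+\frac1q$, $\psi\in\Psi^q$ and $\tilde\psi\in\tilde\Psi^r$. Then
\[
 \norm{\Pi(f,b)}_{H^r_L}\le C\norm f_{\cX^p}\norm b_{H^q_L},\qquad f\in\cX^p,\ b\in H^q_L(X).
\]
\end{Theorem}

The proof requires a maximal estimate. For a family $(u_t)_{t>0}$ of functions on $X$, let
\[
 \cN(u_t)(x)=\sup_{t>0}A_{2t}(|u_t|)(x).
\]
By doubling, $(A_tu_t)^*\lesssim\cN(u_t)$.

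\begin{Prop}\label{maximal}
(i) If (H1) and \eqref{OD} hold with $\gamma>\gamma_*$, then $\norm{\cN(P_tf)}_{L^2}\lesssim\norm f_{L^2}$.

(ii) If (H1) and (H2) hold and $0<p<2$, then $\norm{\cN(P_tf)}_{L^p}\lesssim\norm f_{H^p_L}$ for $f\in L^2(X)$.
\end{Prop}

Part (ii) is of a familiar kind, cf.\ \cite{HM} for $p=1$ and divergence form operators. It comes out of the proof of (i).

\begin{proof}
By Proposition \ref{self}, we may assume that $\theta:=2m\gamma>n/2$. In case (ii), $\theta$ can be taken as large as we wish. Let $\eta(z)=e^{-z}-e^{-2z}$. Then
\begin{equation}\label{eta}
 \norm{\one_{E_1}\eta(s^{2m}L)\one_{E_2}}\lesssim\big(s/\dist(E_1,E_2)\big)^\theta .
\end{equation}
For $F\in T^2$, define
\[
 \pi^-_tF=\int_0^t\eta(s^{2m}L)F_s\,\frac{ds}s,\qquad
 \pi^+_tF=\int_t^\infty\eta(s^{2m}L)F_s\,\frac{ds}s,\qquad
 \cN^\pm F=\cN(\pi_t^\pm F).
\]
By \eqref{quadratic}, the operators $\pi_t^\pm:T^2\to L^2$ are uniformly bounded. Their sum $\pi_\eta$ does not depend on $t$, and so
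\begin{equation}\label{cotlar}
 \cN^+F\le\cN^-F+\cM(\pi_\eta F),\qquad \cN^-F\le\cN^+F+\cM(\pi_\eta F).
\end{equation}

\emph{Step 1: $\cN^-F\lesssim\sC F$ pointwise.} Let $B=B(x,2t)$. By \eqref{quadratic},
\[
 \norm{\pi_t^-(\one_{2B}F)}_{L^2}\lesssim\norm{\one_{2B\times(0,t)}F}_{T^2}\lesssim V(B)^{1/2}\sC F(x).
\]
For $j\ge2$, \eqref{eta} and the Cauchy--Schwarz inequality yield
\[
 \norm{\pi_t^-(\one_{S_j(B)}F)}_{L^2(B)}
 \lesssim\int_0^t\Big(\frac s{2^jt}\Big)^\theta\norm{F_s}_{L^2(2^jB)}\frac{ds}s
 \lesssim2^{-j(\theta-n/2)}V(B)^{1/2}\sC F(x).
\]
Summation over $j$ proves the claim. Moreover, $\sC F\le\cM_2g$ with $g=(\int_0^\infty|F_t|^2\frac{dt}t)^{1/2}$. Thus $\cN^-$ maps $T^2$ to $L^{2,\infty}$, and by \eqref{cotlar} so does $\cN^+$.

\emph{Step 2: if $0<p\le1$ and $\theta>n(\frac1p-\frac12)$, then}
\begin{equation}\label{atoms}
 \norm{\cN^+F}_{L^p}+\norm{\pi_\eta F}_{L^p}\lesssim\norm F_{T^p},\qquad F\in T^2 .
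\end{equation}
Put $SF=\cN^+F+|\pi_\eta F|$. If $F=\sum\lambda_ia_i$ in $T^2$, then $SF\le\sum|\lambda_i|Sa_i$ almost everywhere, since $\pi_\eta$ and each $\pi_t^+$ are continuous on $T^2$. So it suffices to consider an atom $a$ with ball $B$. The weak type bound from Step 1 and Kolmogorov's inequality give
\[
 \int_{8B}(Sa)^p\,d\mu\lesssim V(B)^{1-p/2}\norm a_{T^2}^p\le1 .
\]
For $j\ge4$, let
\[
 h_j=\one_{X\setminus2^{j-2}B}\int_0^{r_B}|\eta(s^{2m}L)a_s|\,\frac{ds}s .
\]
By \eqref{eta}, $\norm{h_j}_{L^2}\lesssim2^{-j\theta}\norm a_{T^2}$. For $t\ge r_B$ we have $\pi_t^+a=0$. For $t<r_B$ and $x\in S_j(B)$, the ball $B(x,2t)$ does not meet $2^{j-2}B$. Hence $Sa\le\cM h_j+h_j$ on $S_j(B)$, and
\[
 \int_{S_j(B)}(Sa)^p\,d\mu\lesssim V(2^jB)^{1-p/2}\norm{h_j}_{L^2}^p
 \lesssim2^{-jp(\theta-n(1/p-1/2))}.
\]
This is summable in $j$, which proves \eqref{atoms}.

\emph{Step 3: interpolation.} Since $\theta>n/2$, \eqref{atoms} holds for $p=1$. By \eqref{cotlar} and the weak type $(1,1)$ of $\cM$, we get
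\[
 \norm{\cN^-F}_{L^{1,\infty}}\lesssim\norm F_{T^1}.
\]
Step 1 gives $\norm{\cN^-F}_{L^\infty}\lesssim\norm F_{T^\infty}$. By Lemma \ref{interpol} with $p_1=\infty$, the operator $\cN^-$ maps $T^2$ to $L^2$. Using \eqref{cotlar} once more, we obtain the case $p=2$ of
\begin{equation}\label{Nplus}
 \norm{\cN^+F}_{L^p}\lesssim\norm F_{T^p}.
\end{equation}
For $1<p<2$, \eqref{Nplus} follows from Lemma \ref{interpol} with $p_1=2$. Under (H2) it holds for all $p\le1$ by Step 2.

\emph{Step 4: return to the semigroup.} Define $c$ by $c\int_0^\infty\eta(s^{2m})^2\frac{ds}s=1$, and let
\[
 \chi(z)=e^{-z}-c\int_1^\infty\eta(s^{2m}z)^2\,\frac{ds}s
 =e^{-z}-1+c\int_0^1\eta(s^{2m}z)^2\,\frac{ds}s .
\]
Put $\chi_1(z)=\chi(4^{-m}z)$ and $\chi_2(z)=2mz\chi_1'(z)$. The functions $\eta,\chi_1,\chi_2$ lie in $\Psi_{1,\beta}$ for every $\beta>0$. With $u_s=\chi_1(s^{2m}L)f$, we have
\[
 P_tf=c\,\pi_t^+\cQ_\eta f+u_{2t},\qquad s\partial_su_s=\chi_2(s^{2m}L)f .
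\]
For $B=B(x,2t)$, the fundamental theorem of calculus in $L^2(B)$ gives
\[
 \norm{u_{2t}}_{L^2(B)}^2\lesssim\int_{2t}^{4t}
 \big(\norm{u_s}_{L^2(B)}^2+\norm{s\partial_su_s}_{L^2(B)}^2\big)\frac{ds}s .
\]
In this integral $B\subseteq B(x,s)\subseteq2B$. Consequently
\[
 \cN(P_tf)\lesssim\cN^+(\cQ_\eta f)+\sA(\cQ_{\chi_1}f)+\sA(\cQ_{\chi_2}f).
\]
Now (i) follows from \eqref{Nplus} and \eqref{quadratic}, and (ii) from \eqref{Nplus} and Proposition \ref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
For $G\in T^\infty$, we combine \eqref{quadratic}, Lemma \ref{product} and Proposition \ref{maximal}(i):
\[
 \norm{\pi_{\tilde\psi}(G\cdot A_tP_tf)}_{L^2}
 \lesssim\norm G_{T^\infty}\norm{(A_tP_tf)^*}_{L^2}
 \lesssim\norm G_{T^\infty}\norm f_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
We have $\norm{(A_tP_tf)^*}_{L^p}\lesssim\norm f_{\cX^p}$ for all $0<p\le\infty$. For $p\le2$ this is Proposition \ref{maximal}, extended by density. For $p>2$ it is \cite[Lemma 4.4(ii)]{F}, where (H2) is used to bound $(A_tP_tf)^*$ pointwise by $C\cM_2f$. Proposition \ref{hardy} and Lemma \ref{product} now give
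\[
 \norm{\Pi(f,b)}_{H^r_L}\lesssim\norm{\cQ_\psi b\cdot A_tP_tf}_{T^r}
 \lesssim\norm f_{\cX^p}\norm b_{H^q_L}.\qedhere
\]
\end{proof}

\begin{Remark}\label{example}
The exponent $2$ can be a true endpoint. Let $w\ge1$ be locally integrable on $\R$, with $w\notin L^{1+\eps}(0,1)$ for all $\eps>0$, and let $\Phi$ be a primitive of $w$. Conjugate $-d^2/dx^2$ with the unitary map $h\mapsto w^{1/2}\,h\circ\Phi$. The resulting self-adjoint operator $L$ has the heat kernel
\[
 w(x)^{1/2}w(y)^{1/2}(4\pi t)^{-1/2}e^{-|\Phi(x)-\Phi(y)|^2/4t}.
\]
It satisfies (H1), and it satisfies (H2) with $m=1$ because $\Phi$ does not decrease distances. For $1\le p<2$ we have $w^{1/2}\notin L^{p'}(0,1)$, so there is no $L^p$--$L^2$ estimate.

Take $\psi=\tilde\psi=\psi_0$ and $b=\one_{(0,1)}\in L^\infty\subseteq BMO_L$. Then $\Pi_b$ is bounded on $L^2$ by Theorem \ref{full}. For non-negative $f\in L^2(0,1)$, positivity of the kernel gives
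\[
 \skp{\Pi_bf,b}=\iint|\cQ_\psi b|^2\,A_tP_tf\,\frac{dx\,dt}t\gtrsim\int_0^1fw^{1/2}\,dx .
\]
Thus $\Pi_b$ is unbounded on $L^p$ for every $p<2$.
\end{Remark}

\section{Failure at the critical order}

This section proves Theorem \ref{T2}(ii). Let $X=\R^n$ and
\[
 \theta:=2m\gamma_*=\min\{2m,n/2\}.
\]
For each integer $N\ge2$ we construct an operator and a symbol that satisfy the assumptions uniformly in $N$, while $\norm{\Pi_b}\ge c\log N-C$. For a dyadic cube $Q$, we denote by $\ell(Q)$ its side length, by $Q^{(\nu)}$ its dyadic ancestor of side length $2^\nu\ell(Q)$, and by $\skp h_Q$ the mean of $h$ over $Q$.

\subsection{A family of cubes}

Let $R$ be a dyadic cube, $l\ge1$ an integer and $K=2^{nl}$. Divide $R$ into $K$ congruent dyadic cubes and select one of them. Do the same in each of the unselected cubes, and stop after $K$ such rounds. Let $\cP_l(R)$ be the family of all selected cubes, and let $R^\circ$ be the part of $R$ that they do not cover. The selected cubes are disjoint, and
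\[
 |R^\circ|/|R|=(1-1/K)^K\in[\tfrac14,\tfrac12].
\]
For $Q\in\cP_l(R)$, the cube $Q^{(l)}\subseteq R$ is the one whose division produced $Q$. We define
\[
 w_Q=\frac1l\sum_{\nu=1}^l2^{-n\nu}\one_{Q^{(\nu)}\setminus Q^{(\nu-1)}} .
\]
Then $\int w_Q=(1-2^{-n})|Q|$ and $\norm{w_Q}_{L^2}\le l^{-1}|Q|^{1/2}$. The factor $1/l$ in part (c) below is the reason for spreading the mass of $w_Q$ over $l$ scales.

\begin{Lemma}\label{spread}
In the following, sums run over $Q\in\cP_l(R)$, and $\norm c^2=\sum|c_Q|^2|Q|$.
\begin{itemize}
\item[(a)] $\norm{\sum c_Qw_Q}_{L^2}\le2\norm c$.
\item[(b)] $\frac1{16}|R|\le\int_{R^\circ}\sum w_Q\le|R|$.
\item[(c)] Let $D=\dist(E_1,E_2)>0$, and let $c_Q=0$ unless $Q$ meets $E_2$. Then
\[
 \Big\|\sum c_Q\,(D/\ell(Q))^\theta\,w_Q\Big\|_{L^2(E_1)}\le\frac{C_{n,m}}l\,\norm c .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $\bar w_Q=\skp{w_Q}_{Q^{(l)}}\one_{Q^{(l)}}\le K^{-1}\one_{Q^{(l)}}$. The function $w_Q-\bar w_Q$ is supported in $Q^{(l)}$, has mean zero, and is constant on dyadic cubes of side length $\ell(Q)$. These functions are therefore pairwise orthogonal, and their norms are at most $|Q|^{1/2}$. Each point lies in at most $K$ of the cubes $Q^{(l)}$, so
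\[
 \Big\|\sum c_Q\bar w_Q\Big\|_{L^2}^2\le K\sum|c_Q|^2K^{-2}|Q^{(l)}|=\norm c^2 .
\]

(b) The function $w_Q$ is constant on each of the $K-1$ unselected pieces of $Q^{(l)}$ and vanishes elsewhere. The set $R^\circ$ fills at least a quarter of each such piece. Hence $\frac18|Q|\le\int_{R^\circ}w_Q\le|Q|$. Now sum over $Q$.

(c) If $Q$ meets $E_2$ and $Q^{(\nu)}$ meets $E_1$, then $\sqrt n\,2^\nu\ell(Q)\ge D$. For $Q$ meeting $E_2$ we thus have
\[
 \norm{w_Q}_{L^2(E_1)}\lesssim l^{-1}|Q|^{1/2}\min\{1,\ell(Q)/D\}^{n/2},
\]
and the left side is zero if $\ell(Q)<2^{-l}D/\sqrt n$. The cubes of one round have a common side length $\ell$, and the corresponding $w_Q$ have disjoint supports. As $\theta\le n/2$, this round contributes $\lesssim l^{-1}\min\{1,D/\ell\}^\theta\norm c$. At most one round satisfies $2^{-l}D/\sqrt n\le\ell<D/\sqrt n$. The rounds with $\ell\ge D/\sqrt n$ are summed by a geometric series.
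\end{proof}

\subsection{Construction of the operator}

Let $l_1,\dots,l_N\ge l_0\ge1$ be integers, to be chosen below. Define generations of cubes by
\[
 \cG_1=\{[0,1)^n\},\qquad \cG_{i+1}=\bigcup_{R\in\cG_i}\cP_{l_i}(R)\quad(1\le i\le N).
\]
Let $O_i$ be the union of the cubes in $\cG_i$, and put $a_i=|O_i|$ and $e_i=a_i^{-1/2}\one_{O_i}$. Then $\frac12\le a_{i+1}/a_i\le\frac34$, and $|R\cap O_j|=(a_j/a_i)|R|$ for $R\in\cG_i$ and $j\ge i$.

For each $i\le N$ there is an $\eps_i\in(0,1]$, depending only on $n$ and $l_{i+1},\dots,l_N$, such that $\ell(Q')\ge\eps_i\ell(Q)$ whenever $Q\in\cG_{i+1}$, $Q'\in\cG_j$, $j>i$ and $Q'\subseteq Q$. Given $l_0$, we choose $l_N,l_{N-1},\dots,l_1$, in this order, such that
\begin{equation}\label{choice}
 l_i\ge\max\{l_0,N^2\eps_i^{-\theta}\}.
\end{equation}
The number $l_0$ will be fixed in Lemma \ref{lower}. Until then, all constants are independent of $N$ and $l_0$.

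Consider the positivity preserving operators
\begin{gather*}
 Y_jh=\Big(\frac{a_j}{a_{N+1}}\Big)^{1/2}\sum_{Q\in\cG_j}\skp h_Q\one_{Q\cap O_{N+1}},\qquad
 W_ih=\one_{O_i\setminus O_{i+1}}\sum_{Q\in\cG_{i+1}}\skp h_Qw_Q,\\
 U_{ij}=W_iY_{i+1}^*Y_j\qquad(1\le i,j\le N).
\end{gather*}
We have $\norm{Y_j}\le1$, and $\norm{W_i}\le2$ by Lemma \ref{spread}(a). If $R\in\cG_k$, multiplication by $\one_R$ commutes with $Y_j$, $Y_j^*$ and $W_j$ for all $j\ge k$. Since $Y_je_j=e_{N+1}$ and $Y_j^*e_{N+1}=e_j$, the function
\[
 \phi_i:=U_{ij}e_j=W_ie_{i+1}\ge0
\]
does not depend on $j$. It is supported in $O_i\setminus O_{i+1}$, and Lemma \ref{spread}(b) gives
\begin{equation}\label{mass}
 \tfrac1{16}\,a_i^{1/2}\le\int\phi_i\le2a_i^{1/2}.
\end{equation}

For $R\in\cG_j$, $j\le N$, introduce the intermediate scale $s_R=2^{-l_j/2}\ell(R)$. Define functions $\lambda_1,\dots,\lambda_{2N}\ge1$ by
\[
 \lambda_j=\ell(R)^{-2m}\ \text{ and }\ \lambda_{N+j}=s_R^{-2m}\ \text{ on }R\in\cG_j,
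 \qquad \lambda_j=\lambda_{N+j}=1\ \text{ off }O_j .
\]
Let $\delta$ be the smallest side length occurring in $\cG_{N+1}$. Let $\cH$ be the space of functions that are supported in $[0,1)^n$ and constant on dyadic cubes of side length $\delta$. Choose Rademacher functions $\rho_1,\dots,\rho_{2N}$ of such high frequency that $1,\rho_1,\dots,\rho_{2N}$ are orthogonal on each of these cubes. The spaces $\cH,\cH\rho_1,\dots,\cH\rho_{2N}$ are then mutually orthogonal. For $h\in\cH$, set
\[
 L_0(h\rho_j)=\lambda_jh\rho_j\quad(j\le2N),\qquad
 T(h\rho_j)=\sum_{i\le N,\ i\ne j}\frac{U_{ij}h}{i-j}\quad(j\le N).
\]
On the orthogonal complements of the spaces where they have just been defined, let $L_0=I$ and $T=0$.

The operator $L_0$ is self-adjoint, with $I\le L_0\le\delta^{-2m}I$. The range of $T$ lies in $\cH$, so $T^2=0$ and $L_0T=T$. The ranges of the $W_i$ have disjoint supports. Hilbert's inequality therefore yields
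\[
 \Big\|T\sum_{j\le N}h_j\rho_j\Big\|_{L^2}^2
 \le4\sum_i\Big\|\sum_{j\neq i}\frac{Y_jh_j}{i-j}\Big\|_{L^2}^2
 \le4\pi^2\sum_j\norm{h_j}_{L^2}^2,
\]
that is, $\norm T\le2\pi$. We define
\[
 L:=(I+T)L_0(I-T).
\]
Since $(I+T)^{-1}=I-T$, the operator $L$ satisfies (H1) with $\omega=0$, uniformly in $N$. Its functional calculus is
\begin{equation}\label{calc}
 \varphi(L)=\varphi(L_0)+T\big(\varphi(L_0)-\varphi(1)\big).
\end{equation}
In particular, if $h_j\rho_j$ denotes the component of $f$ in $\cH\rho_j$, then
\begin{equation}\label{semigroup}
 P_tf=e^{-t^{2m}L_0}f+\sum_{i,j\le N,\ i\ne j}\frac{U_{ij}(\kappa_{j,t}h_j)}{i-j},
 \qquad\kappa_{j,t}:=e^{-t^{2m}\lambda_j}-e^{-t^{2m}} .
\end{equation}
Note that $\kappa_{j,t}=0$ off $O_j$, and that
\begin{equation}\label{kappa}
 |\kappa_{j,t}|\le\min\{1,t/\ell(Q')\}^{2m}\quad\text{on }Q'\in\cG_j .
\end{equation}

\begin{Lemma}\label{critical}
The operator $L$ satisfies \eqref{OD} with $\gamma=\gamma_*$ and a constant depending only on $n$ and $m$.
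\end{Lemma}

\begin{proof}
Let $D=\dist(E_1,E_2)\ge t$, and let $f$ be supported in $E_2$ with $\norm f_{L^2}=1$. We have to bound the $L^2(E_1)$ norm of \eqref{semigroup} by $C(t/D)^\theta$.

The operator $L_0$ commutes with the indicator functions of dyadic cubes of side length $\delta$. So the first term of \eqref{semigroup} vanishes on $E_1$ unless $D\le\sqrt n\,\delta$. In that case its norm on $E_1$ is at most
\[
 \norm{I-e^{-t^{2m}L_0}}\le(t/\delta)^{2m}\lesssim(t/D)^{2m}\le(t/D)^\theta .
\]

We turn to the sum. By \eqref{kappa}, the restrictions of the $h_j$ to the cubes $Q'\in\cG_j$ with $\sqrt n\,\ell(Q')\ge D$ contribute at most $\norm T(\sqrt n\,t/D)^{2m}$ in total. Also, $h_j$ vanishes on every $Q'\in\cG_j$ that misses $E_2$. We may thus assume that $h_j$ is supported on cubes of $\cG_j$ that meet $E_2$ and miss $E_1$. For $i>j$, the operator $U_{ij}$ commutes with the indicator functions of these cubes, so the corresponding terms vanish on $E_1$.

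Let $i<j$ and $Q\in\cG_{i+1}$. By \eqref{kappa} and $\theta\le2m$, we have $|\kappa_{j,t}|\le(t/(\eps_i\ell(Q)))^\theta$ on $Q$. The contraction $Y_{i+1}^*Y_j$ commutes with $\one_Q$. Hence
\[
 |Q|^{1/2}\,\big|\skp{Y_{i+1}^*Y_j(\kappa_{j,t}h_j)}_Q\big|
 \le\Big(\frac t{\eps_iD}\Big)^\theta\Big(\frac D{\ell(Q)}\Big)^\theta\norm{h_j}_{L^2(Q)} ,
\]
and the right side is zero unless $Q$ meets $E_2$. We apply Lemma \ref{spread}(c) in each of the disjoint cubes $R\in\cG_i$ and use \eqref{choice}. This gives
\[
 \norm{U_{ij}(\kappa_{j,t}h_j)}_{L^2(E_1)}\lesssim l_i^{-1}\eps_i^{-\theta}(t/D)^\theta\le N^{-2}(t/D)^\theta .
\]
There are fewer than $N^2$ such terms.
\end{proof}

\subsection{The symbol and the lower bound}

For signs $\xi_1,\dots,\xi_N\in\{\pm1\}$, let
\[
 b=\sum_{k=1}^N\xi_k\one_{O_k}\rho_{N+k},\qquad
 f=\sum_{j=1}^Ne_j\rho_j,\qquad
 g=\sum_{k=1}^N\xi_ke_k\rho_{N+k}.
\]
Then $\norm b_{L^2}\le2$ and $\norm f_{L^2}=\norm g_{L^2}=\sqrt N$. Both $T$ and $T^*$ vanish on $\cH\rho_{N+k}$. For $R\in\cG_k$, the function $\one_R\rho_{N+k}$ is therefore an eigenfunction of $L$ and of $L^*$, with eigenvalue $s_R^{-2m}$.

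\begin{Lemma}\label{symbol}
We have $\norm b_{BMO_L}+\norm{\cQ_\psi b}_{T^\infty}\le C$, uniformly in $N$, $l_0$ and the signs.
\end{Lemma}

\begin{proof}
Let $B$ be a ball of radius $r$, and let $\alpha>0$. With $R$ running through $\cG_1\cup\dots\cup\cG_N$, put $Z_\alpha=\sum_R\min\{1,r/s_R\}^\alpha\one_R$. We claim that
\begin{equation}\label{Z}
 \int_BZ_\alpha^2\le C_\alpha|B| .
\end{equation}
The cubes with $\ell(R)>r$ that contain a given point form a chain $R_1\supset\dots\supset R_k$. For $i<k$ we have $s_{R_i}\ge\ell(R_{i+1})\ge2^{k-i-1}r$. So these cubes contribute a bounded function to $Z_\alpha$. The maximal cubes $R'$ among those that meet $B$ and have side length at most $r$ are disjoint and lie in $(1+\sqrt n)B$. Each of them satisfies
\[
 \Big\|\sum_{R\subseteq R'}\one_R\Big\|_{L^2}\le\sum_{\nu\ge0}(3/4)^{\nu/2}|R'|^{1/2}.
\]
This proves \eqref{Z}.

The bound for $\norm b_{BMO_L}$ follows, because $|(I-P_r)^Mb|\le Z_1$. Next,
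\[
 |\psi(t^{2m}L)b|\le\sum_R|\psi((t/s_R)^{2m})|\,\one_R .
\]
The right side is uniformly bounded, since $s_R$ decreases at least by the factor $2$ at each step of a chain. Hence, for some $\alpha>0$ depending on $\psi$,
\[
 \int_0^r|\psi(t^{2m}L)b|^2\,\frac{dt}t
 \lesssim\sum_R\one_R\int_0^r|\psi((t/s_R)^{2m})|\,\frac{dt}t\lesssim Z_\alpha .
\]
Integrate over $B$ and use \eqref{Z}.
\end{proof}

\begin{Lemma}\label{lower}
One can choose $l_0$ and the signs such that $|\skp{\Pi_bf,g}|\ge cN\log N-CN$, with $c,C>0$ independent of $N$.
\end{Lemma}

\begin{proof}
In this proof, $C_N$ may depend on $N$ but not on $l_0$. By \eqref{semigroup} and the positivity of $U_{ij}$,
\[
 |P_tf|\le H:=\sum_je_j+N\sum_i\phi_i,\qquad\norm H_{L^2}\le C_N .
\]
The function $H$ is bounded and $\cQ_\psi b\in T^2$, so $\Pi_bf$ is a well-defined element of $L^2$. We average $\skp{\Pi_bf,g}$ over all choices of signs. Terms that involve two different generations cancel, and the average equals
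\begin{equation}\label{average}
 \int_0^\infty(\psi\tilde\psi)(\tau^{2m})J(\tau)\,\frac{d\tau}\tau,\qquad
 J(\tau):=\sum_{k=1}^Na_k^{-1/2}\sum_{R\in\cG_k}\int_RA_{\tau s_R}P_{\tau s_R}f\,dx .
\end{equation}
We compare $J(\tau)$ with
\[
 J_0:=\sum_{k=1}^Na_k^{-1/2}\sum_{i=k}^N\Big(\int\phi_i\Big)\sum_{k<j\le N,\ j\ne i}\frac1{j-i}.
\]
Since $|A_tP_tf|\le\cM H$ and $a_k\ge2^{-N}$, we have $|J(\tau)-J_0|\le C_N$. We claim that
\begin{equation}\label{limit}
 J(\tau)-J_0\to0\quad\text{as }l_0\to\infty,\qquad\text{for fixed $\tau$ and $N$.}
\end{equation}

Let $R\in\cG_k$ and $t=\tau s_R$, and suppose that $\vartheta:=\tau2^{-l_0/2}\le1$. Then $t\le\vartheta\ell(R)$. The operator $A_t$ is symmetric on $\R^n$, and $A_t\one_R-\one_R$ is supported within distance $t$ of $\partial R$. By H\"older's inequality,
\[
 \Big|\int_RA_tP_tf-\int_RP_tf\Big|\le\int_{\{\dist(\cdot,\partial R)\le t\}}H
 \lesssim\vartheta^{1/3}\int_R\cM_{3/2}H .
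\]
So omitting the averaging operators changes $J(\tau)$ by at most $C_N\vartheta^{1/3}$.

Now insert \eqref{semigroup}, with $h_j=e_j$. The first term has integral zero over $R$. On $R\cap O_j$ we have
\[
 |\kappa_{j,t}|\le\vartheta^{2m}\quad(j\le k),\qquad
 |\kappa_{j,t}+1|\le\vartheta':=\vartheta^{2m}+\exp\big(-(\tau2^{l_0/2})^{2m}\big)\quad(j>k).
\]
The terms with $i<k$ vanish on $R$, so let $i\ge k$. If $j>k$, then $U_{ij}$ commutes with $\one_R$, and positivity gives
\[
 |U_{ij}(\kappa_{j,t}e_j)+\phi_i|\le\vartheta'\phi_i\quad\text{on }R .
\]
If $j\le k$, let $Q'\in\cG_j$ contain $R$. Then $U_{ij}$ commutes with $\one_{Q'}$ and $\kappa_{j,t}$ is constant on $Q'$. Thus $|U_{ij}(\kappa_{j,t}e_j)|\le\vartheta'\phi_i$ on $R$. Summing over $i,j,R$ and $k$, we obtain $|J(\tau)-J_0|\le C_N(\vartheta^{1/3}+\vartheta')$. This proves \eqref{limit}.

Let $c_0=\int_0^\infty(\psi\tilde\psi)(\tau^{2m})\frac{d\tau}\tau$, which is non-zero by assumption. By dominated convergence, we can fix $l_0$ such that \eqref{average} differs from $c_0J_0$ by at most $1$.

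It remains to estimate $J_0$. By \eqref{mass}, the term with $i=k$ is at least $\frac1{16}\log(N-k+1)$. A term with $i>k$ is at least $-2(3/4)^{(i-k)/2}(i-k)$. Therefore
\[
 J_0\ge\tfrac1{16}\log N!-CN .
\]
For at least one choice of signs, $|\skp{\Pi_bf,g}|$ is no smaller than the modulus of the average \eqref{average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
The operators $L_0-I$ and $T$ act within $L^2([0,1)^n)$. For $\nu=1,2,\dots$, carry out the construction with $N=2^{\nu^2}$, translated to pairwise disjoint dyadic unit cubes. We mark the resulting objects by the index $\nu$. Let $L$ be the direct sum of the operators $L^{(\nu)}$ on these cubes and of the identity on the rest of $\R^n$.

As $\norm{T^{(\nu)}}\le2\pi$, the operator $L$ is similar to a self-adjoint operator with spectrum in $[1,\infty)$, so (H1) holds. The operators $\one_{E_1}e^{-tL}\one_{E_2}$ are block diagonal. Hence Lemma \ref{critical} gives \eqref{OD} with $\gamma=\gamma_*$.

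Put $b=\sum_\nu\nu^{-1}b^{(\nu)}\in L^2(\R^n)$. A ball of radius at most $1$ meets a bounded number of the unit cubes, and for such balls Lemma \ref{symbol} applies. For larger balls we use $b\in L^2$ and \eqref{quadratic}. Thus $\norm b_{BMO_L}+\norm{\cQ_\psi b}_{T^\infty}<\infty$.

Finally, $\tilde\psi(t^{2m}L)^*g^{(\nu)}$ is supported in the $\nu$-th cube. Lemma \ref{lower} therefore yields
\[
 \frac{|\skp{\Pi_bf^{(\nu)},g^{(\nu)}}|}{\norm{f^{(\nu)}}_{L^2}\norm{g^{(\nu)}}_{L^2}}
 \ge\frac{c\,\nu^2\log2-C}\nu\longrightarrow\infty .\qedhere
\]
\end{proof}

\end{document}
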